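\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of a Lower Bound on the\\ Ramsey Number $R_k(k+1,k+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of $R_k(k+1,k+1)\geq P_{\lfloor k/2\rfloor-1}(3,3)$,
where $P_l(3,3)$ is the Ramsey number of the $l$-uniform ordered path with
three edges. The lower bound of Pudl\'ak, R\"odl, and Wesley follows at once,
as does its improvement by Bai, Du, Hu, Liu, and Wang. We also obtain
$R_k(k+1,k+1)>\tw_{\lfloor k/2\rfloor-3}(2)$ for $k\geq 10$, where
$\tw_1(x)=x$ and $\tw_{i+1}(x)=2^{\tw_i(x)}$.
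\end{abstract}

\section{Introduction}

Write $R_k(m,n)$ for the least $N$ such that, however the $k$-subsets of
$[N]=\{1,\dots,N\}$ are colored red and blue, some $m$-set has only red
$k$-subsets or some $n$-set has only blue ones.

For $k\geq3$ and $m$ large in terms of $k$, the classical
estimates~\cite{EHR,ER} are
\[
\tw_{k-1}(c_1m^2)\leq R_k(m,m)\leq\tw_k(c_2m),
\]
with $c_1,c_2>0$ independent of $m$. The lower bound rests on the stepping-up
lemma, which does not reach $m=k+1$ even in the sharper form due to Conlon,
Fox, and Sudakov~\cite{CFS}.

For $m$ close to $k$, one can turn to ordered paths. Their Ramsey numbers
$P_k(m,n)$, defined in Section~\ref{s-prelim}, satisfy
$P_k(m,n)\leq R_k(k+m-1,k+n-1)$. They were expressed as sizes of posets by
Moshkovitz and Shapira~\cite{MS} and by Milans, Stolee, and West~\cite{MSW}.
Already $P_k(3,3)$ grows like a tower. The number that corresponds to
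$R_k(k+1,k+1)$, however, is $P_k(2,2)$, and it is at most $2k+1$.

The first tower-type lower bound on $R_k(k+1,k+1)$ is due to Pudl\'ak, R\"odl,
and Wesley~\cite{PRW}. They proved that
\begin{equation}\label{e-prw}
R_k(k+1,k+1)\geq s(\lfloor k/4\rfloor)\qquad\text{for all }k\geq4,
\end{equation}
where $s(l)$ is the largest $N$ for which the shift graph on the $l$-subsets
of $[N]$ is 3-colorable. Their proof cuts a $k$-set into four blocks and
applies a 2-coloring of $\Z_3^4$, found with a SAT solver and verified by a
case analysis. Bai, Du, Hu, Liu, and Wang~\cite{BDHLW} used two blocks and
raised the bound to $s(\lfloor k/2\rfloor-2)$. Their coloring is given by four
tabulated functions on twelve states, and it is verified by listing 24
transitions and then distinguishing cases.

In this paper we derive both bounds from one inequality,
\[
R_k(k+1,k+1)\geq P_{\lfloor k/2\rfloor-1}(3,3).
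\]
A 2-coloring with no monochromatic path of length three has to oscillate along
every path. The oscillation has a phase, which each shift advances by a quarter
turn or a half turn. We add the phases of two blocks and color a $k$-set by the
half of the circle in which the sum lies. Two successive advances cannot both
stay inside one half, and this rules out a monochromatic $(k+1)$-set.

Cutting a set into blocks that are shifted one at a time is an idea
from~\cite{PR,PRW}, and sums of colors of blocks occur in~\cite{PR}. The
closest earlier work is~\cite{BDHLW}. It uses the same two blocks and the same
three subsets of a $(k+1)$-set, and its tables turn out to encode a variant of
our coloring (see Section~\ref{s-earlier}). What we add is the argument with
phases, which replaces the tables and the case analysis and works under a
weaker hypothesis.

Sections~\ref{s-prelim} and~\ref{s-proof} contain the whole proof
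of~\eqref{e-prw}. The Appendix serves only to turn our inequality into an
explicit tower.

\section{Preliminaries}\label{s-prelim}

For a set $B$ of at least two integers, let $B^-$ be $B$ without its largest
element and let $B^+$ be $B$ without its smallest element. We call $B^+$ a
\emph{shift} of $B^-$ and write $B^-\to B^+$. Note that $B\to C$ implies
$B^+=C^-$.

The \emph{shift graph} $Sh(N,l)$ has the $l$-subsets of $[N]$ as vertices, two
of them being adjacent if one is a shift of the other. As above, $s(l)$ is the
largest $N$ for which this graph has a proper 3-coloring. A \emph{path of
length $m$} is a sequence $A_1\to\dots\to A_m$ of $l$-sets. The number
$P_l(m,n)$ is the least $N$ such that every 2-coloring of $\binom{[N]}{l}$ has
a path of length $m$ in the first color or one of length $n$ in the second.

The two functions are linked by a known observation, which appears in the
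appendix of~\cite{PRW}; see also Duffus, Lefmann, and R\"odl~\cite{DLR}.

\begin{lemma}\label{l-path}
$P_{l+1}(3,3)>s(l)$ for every $l\geq1$.
\end{lemma}

\begin{proof}
Let $\phi$ be a proper coloring of $Sh(s(l),l)$ by $0,1,2$. Give an
$(l+1)$-set $B$ the color $0$ if $\phi(B^-)<\phi(B^+)$, and the color $1$ if
$\phi(B^-)>\phi(B^+)$. A monochromatic path of length three would yield a
strictly monotone sequence of four values of $\phi$, which is impossible.
\end{proof}

We can now state our result and deduce the earlier bounds from it.

\begin{theorem}\label{t-main}
If $l\geq1$ and $k\geq2l+2$, then $R_k(k+1,k+1)\geq P_l(3,3)$.
\end{theorem}

\begin{corollary}[\cite{PRW,BDHLW}]
The number $R_k(k+1,k+1)$ exceeds $s(\lfloor k/4\rfloor)$ for all $k\geq4$,
and it exceeds $s(\lfloor k/2\rfloor-2)$ for all $k\geq6$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t-main} and Lemma~\ref{l-path}, $R_k(k+1,k+1)>s(j)$ whenever
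$j\geq1$ and $k\geq2j+4$. This covers $j=\lfloor k/2\rfloor-2$ for $k\geq6$,
and $j=\lfloor k/4\rfloor$ for $k\geq8$. For $4\leq k\leq7$ the first bound is
trivial: $Sh(N,1)$ is a complete graph, so $s(1)=3<k+1$.
\end{proof}

\section{The lower bound $R_k(k+1,k+1)\geq P_l(3,3)$}\label{s-proof}

Let $N:=P_l(3,3)-1$, and fix a coloring $g:\binom{[N]}{l}\to\{0,1\}$ with no
monochromatic path of length three. Put $m:=l+1$. Define the \emph{phase}
$p(B)\in\Z_4$ of an $m$-set $B\subseteq[N]$ to be $0,1,2,3$ according as the
two-letter word $g(B^-)g(B^+)$ is
\[
00,\quad 01,\quad 11,\quad 10.
\]
This is the cyclic Gray code, in which the word $ab$ is followed by
$b\bar a$, where $\bar a=1-a$.

\begin{lemma}\label{l-phase}
If $B\to C$ are $m$-sets, then $p(C)-p(B)\in\{1,2\}$.
\end{lemma}

\begin{proof}
Let $a,b,c$ be the colors along the path $B^-\to B^+=C^-\to C^+$, so that the
words of $B$ and $C$ are $ab$ and $bc$. If $c=\bar a$, the phase advances
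by~$1$. If $c=a$, then $b\neq a$ by the choice of $g$. The two words are then
$01$ and $10$ in some order, and the phase advances by~$2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
For a $k$-set $X\subseteq[N]$, let the block $X^1$ consist of its first $m$
elements and the block $X^2$ of the next $m$; recall that $k\geq2m$. Color $X$
\[
\text{red if }\ p(X^1)+p(X^2)\in\{0,1\},\qquad
\text{blue if }\ p(X^1)+p(X^2)\in\{2,3\}.
\]

Given $Y=\{y_1<\dots<y_{k+1}\}\subseteq[N]$, put $U:=\{y_1,\dots,y_{m+1}\}$
and $V:=\{y_{m+1},\dots,y_{2m+1}\}$. The sets $Y\setminus\{y_{2m+1}\}$,
$Y\setminus\{y_{m+1}\}$, and $Y\setminus\{y_1\}$ have the sums
\[
p(U^-)+p(V^-),\qquad p(U^-)+p(V^+),\qquad p(U^+)+p(V^+).
\]
By Lemma~\ref{l-phase}, we pass from each of these sums to the next by adding
$1$ or $2$. The only such steps that keep the color are $0\mapsto1$ and
$2\mapsto3$. If the three sets had the same color, the middle sum would
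therefore be both odd and even. Hence no $(k+1)$-set is monochromatic, and
$R_k(k+1,k+1)>N$.
\end{proof}

\section{The earlier colorings for $R_k(k+1,k+1)$}\label{s-earlier}

We add two remarks, neither of which is needed for the results above.

In~\cite{BDHLW}, the state of a block is a triple of consecutive colors in a
proper 3-coloring $\phi$ of a shift graph. Tables assign bits $\alpha,\beta$ to
the state of the first block and bits $\gamma,\delta$ to the state of the
second, and the color of the $k$-set is $\alpha+\gamma+\beta\delta$ modulo~2.
If $\beta\delta$ is read as a carry, this is the leading binary digit of
$(2\alpha+\beta)+(2\gamma+\delta)$ modulo~4. Inspection of the tables shows
that $2\gamma+\delta=1-p$, where $g$ is obtained from $\phi$ as in
Lemma~\ref{l-path}. The same holds for $2\alpha+\beta$ if the colors of $\phi$
are ordered $0<2<1$. So that coloring, too, is governed by a sum of two phases.
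Once this is seen, $\phi$ can be discarded and any $g$ without a monochromatic
path of length three can be used.

The coloring in~\cite{PRW} works for a different reason, which can also be
stated briefly. It gives $(v_1,v_2,v_3,v_4)\in\Z_3^4$ the first color exactly
when $x\in\{0,y\}$, where $x=v_1+v_3$ and $y=-v_2-v_4$. The key lemma there
says that both colors occur when $v_4,v_3,v_2,v_1$ are changed in turn. These
changes produce the pairs
\[
(x,y),\ (x,y'),\ (x',y'),\ (x',y''),\ (x'',y''),\qquad
x\neq x'\neq x'',\quad y\neq y'\neq y''.
\]
If all five have the first color, then $x\in\{0,y\}\cap\{0,y'\}=\{0\}$ and
likewise $x'=0$, a contradiction. If all five have the second color, then
$\{0,y'\}$ misses two elements of $\Z_3$, so $y'=0$ and likewise $y''=0$, again
a contradiction.

\section{Conclusions}

Ramsey numbers of ordered paths do give tower-type bounds on $R_k(k+1,k+1)$,
provided that one halves the uniformity. The halving comes from the use of two
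disjoint blocks. Pudl\'ak, R\"odl, and Wesley~\cite{PRW} expect a tower of
height $k-O(1)$, and our argument leaves that question open.

\section*{Appendix}

Here we derive the explicit bound stated in the abstract. The coloring in the
proof is that of Moshkovitz and Shapira~\cite{MS}; see also~\cite{MSW}.

\begin{proposition}
For every $l\geq4$, $P_l(3,3)>\tw_{l-2}(2)$. Hence, by Theorem~\ref{t-main},
\[
R_k(k+1,k+1)>\tw_{\lfloor k/2\rfloor-3}(2)\qquad\text{for all }k\geq10.
\]
\end{proposition}

For $k\geq16$ this exceeds the value $4\tw_{\lfloor k/4\rfloor-3}(2)$ stated
in~\cite{PRW}. For $k\geq14$ it also exceeds $s(\lfloor k/2\rfloor-2)$, because
$s(j)\leq\frac12\tw_{j-1}(2)$ for $j\geq5$, as shown in~\cite{BDHLW}.

\begin{proof}
Let $Q_2:=[3]^2$ with the coordinatewise order, and let $Q_{i+1}$ be the set of
down-sets of $Q_i$, ordered by inclusion. Put $N:=|Q_l|$.

We first show that $P_l(3,3)>N$. For $i=1,\dots,l-1$ we construct a map
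$f_i:\binom{[N]}{i}\to Q_{l+1-i}$ such that
\begin{equation}\label{e-down}
A\to A'\quad\text{implies}\quad f_i(A')\not\leq f_i(A).
\end{equation}
For $f_1$, list $Q_l$ so that no element is below an earlier one. Given $f_i$
with $i\leq l-2$, let $f_{i+1}(B)$ be any element of
$f_i(B^+)\setminus f_i(B^-)$, a set that is nonempty by~\eqref{e-down}. If
$B\to C$, then the down-set $f_i(B^+)=f_i(C^-)$ contains $f_{i+1}(B)$ but not
$f_{i+1}(C)$. So~\eqref{e-down} holds for $f_{i+1}$. Finally, color each
$l$-set $B$ by a coordinate in which $f_{l-1}(B^+)\in[3]^2$ is larger than
$f_{l-1}(B^-)$. This 2-coloring has no monochromatic path of length three,
since such a path would give four strictly increasing elements of~$[3]$.

It remains to estimate $N$. Let $w_i$ be the largest size of an antichain in
$Q_i$. The $t$-subsets of an antichain generate pairwise incomparable
down-sets. Therefore, for $t\geq3$,
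\begin{equation}\label{e-width}
w_i\geq2t\quad\text{implies}\quad w_{i+1}\geq\binom{2t}{t}\geq2\cdot2^t.
\end{equation}
The elements of $Q_3$ are the Young diagrams in a $3\times3$ box, which we name
by their row lengths. The seven diagrams with at most three cells form a
down-set together with any one of the triples
\[
\{31,22,211\},\quad\{31,22,32\},\quad\{31,211,311\},\quad\{22,211,221\}.
\]
Two further down-sets consist of the diagrams contained in $33$ and of those
contained in $222$. These six down-sets are distinct and have ten elements
each, so $w_4\geq6>\tw_2(2)$. By~\eqref{e-width}, $w_5\geq20>\tw_3(2)$ and
$w_6\geq\binom{20}{10}=184756>2\tw_4(2)$. Induction with~\eqref{e-width} now
gives $w_i\geq2\tw_{i-2}(2)$ for all $i\geq6$. Thus
$N\geq w_l>\tw_{l-2}(2)$ for every $l\geq4$.
\end{proof}

\end{document}
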